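\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\A{\mathcal A}\def\B{\mathcal B}\def\C{\mathcal C}\def\E{\mathcal E}
\def\H{\mathcal H}\def\K{\mathcal K}\def\P{\mathcal P}\def\S{\mathcal S}
\def\e{\varepsilon}\def\Tr{\operatorname{Tr}}
\def\<{\langle}\def\>{\rangle}

\begin{document}
\title[A L\'evy--Khintchine criterion for dilations]{A L\'evy--Khintchine
criterion for dilations of non-symmetric completely Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the semigroup of a conservative non-symmetric completely Dirichlet
form on a finite von Neumann algebra has a trace preserving dilation if and only
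if its carr\'e du champ is the sum of a Gaussian part and a jump part. The first
comes from a real derivation, the second from two homomorphisms into a
semifinite algebra with square integrable difference. The criterion also holds
without the sector condition, as soon as a $*$-algebra is a core for the
generator and its adjoint, and it is necessary for every semigroup. The case
without jumps contains Dabrowski's dilation theorem and removes its domain
assumptions.
\end{abstract}
\maketitle

\section*{Introduction}

Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$.
By a \emph{Markov semigroup} we mean a semigroup $\phi_t=e^{tL}$ of unital
completely positive (u.c.p.) trace preserving maps on $M$, strongly continuous
on $L^2(M)$. A \emph{dilation} is a tracial von Neumann algebra
$\hat M\supset M$ with a continuous group of trace preserving automorphisms
$\alpha_t$ such that $E_M\alpha_t(x)=\phi_t(x)$ for $x\in M$, $t\ge0$. Our aim
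is to decide from the generator whether a dilation exists.

Here is what was known. K\"ummerer and Maassen \cite{KM} described the
generators on matrix algebras which have a dilation with commutative noise.
Haagerup and Musat \cite{HM} gave a semigroup on $M_4(\mathbb C)$ with no
dilation at all. Arhancet \cite{Ar} proved that a dilation exists as soon as
every $\phi_t$ is factorizable in the sense of \cite{AD}, which leaves the
problem of recognizing factorizability. Symmetric semigroups were dilated by
Junge, Ricard and Shlyakhtenko \cite{JRS} and, independently, by Dabrowski
\cite{Da}. Theorem 20 of \cite{Da} is the most general sufficient condition we
know of for non-symmetric unbounded generators. It assumes that $L$ comes from a
non-symmetric Dirichlet form (so that the sector condition holds), that the
antisymmetric part of the form is a derivation, that the carr\'e du champ is
$L^1$-valued, and that $D(L)\cap D(\Delta)\cap M$ is a form core, $\Delta$ being
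the generator of the symmetric part.

We replace this by a necessary and sufficient condition. It involves only the
carr\'e du champ $\Gamma(x,y)=L(x^*y)-L(x)^*y-x^*L(y)$, and reads
\begin{equation}\label{LK}
\tau(\Gamma(x,y)b)=\<\delta x,(\delta y)b\>
+\Tr\big((\pi_1x-\pi_0x)^*(\pi_1y-\pi_0y)\,\pi_0b\big).
\end{equation}
Here $\delta$ is a real derivation and $\pi_0,\pi_1$ are $*$-homomorphisms into
a semifinite von Neumann algebra $(N,\Tr)$, which plays the role of the L\'evy
measure. No normality is required of them. We prove that \eqref{LK} is
equivalent to the existence of a dilation
\begin{itemize}
\item for every conservative non-symmetric completely Dirichlet form, with no
further assumption (Theorem \ref{forms});
\item without the sector condition, whenever a $*$-subalgebra of $M$ is a core
for $L$ and $L^*$ (Theorem \ref{cores}).
\end{itemize}
Dabrowski's derivation condition is the case $N=0$ (Corollary \ref{der}). We
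never split $L$ into a diffusion, a drift and a jump generator, so that none of
these pieces has to generate a semigroup or to preserve $\tau$. Both statements
follow from Theorem \ref{main}, which proves necessity for all Markov semigroups
and sufficiency for those we call regular (Definition \ref{reg}). We do not know
whether sufficiency holds for semigroups which are not regular.

The general strategy is that of \cite{Da}: a state on a free product is built
from resolvent approximations and from two coupled evolutions running in
opposite directions of time, and it becomes a trace only in the limit. We
implement it differently. Time is discrete, and a single step is a pair of
conditional expectations built from \eqref{LK}. Steps are composed by
amalgamated free products, so that positivity is automatic. The coupled
evolutions are then subordination equations in the sense of Biane and Voiculescu
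\cite{Bi,Vo}, which we derive by an algebraic identity going back to Haagerup
and Lehner (see \cite{Le}). Other borrowed ideas are the description of
factorizable maps by traces on a free product \cite{MuR}, Cuntz's ideal and
positive traces on its square \cite{CC}, the tangent bimodule \cite{CS}, and the
extraction of a Gaussian part as in \cite{Sc}.

Section 1 gives a meaning to \eqref{LK} and proves its necessity. Section 2
contains the construction and ends with the main theorem. Section 3 applies it
to Dirichlet forms, to generators with an algebra core and to matrix algebras.

\section{Path space with two times}

Scalar products are linear on the right. We fix an ultrafilter $\omega$ on
$(0,\infty)$ converging to $0$. Limits in $\e$ are taken along $\omega$, and
``for small $\e$'' means on a set of $\omega$. For families of vectors,
$\approx$ means that the difference tends to $0$ in norm.

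Let $\P=M\star M$ be the full unital $C^*$-free product. We write $x^{[0]}$
(\emph{early}) and $x^{[1]}$ (\emph{late}) for the two copies of $x$, and
$q(x)=x^{[1]}-x^{[0]}$. Thus
\begin{equation}\label{Leib}
q(xy)=x^{[1]}q(y)+q(x)y^{[0]}=x^{[0]}q(y)+q(x)y^{[1]} .
\end{equation}
A trace preserving u.c.p.\ map $S$ is \emph{factorizable} if
$\tau(yS(x))=\theta(y^{[0]}x^{[1]})$ for a tracial state $\theta$ on $\P$. A
dilation makes every $\phi_t$ factorizable. The converse is the main theorem of
\cite{Ar}. (It is stated there for states; restricting to the centralizer gives
a tracial dilation.)

Put $T=T_\e=(1-\e L)^{-1}=\int_0^\infty e^{-s}\phi_{\e s}\,ds$ and
$L_\e=(T-1)/\e=LT$, and let
\[
\Gamma_\e(x,y)=L_\e(x^*y)-L_\e(x)^*y-x^*L_\e(y).
\]
Let $H_\e$ be the $M$-$M$ bimodule with cyclic vector $\xi$ such that
$\<\xi,a\xi b\>=\tau(T(a)b)$. The derivation
$\partial x=\partial_\e x=\e^{-1/2}(x\xi-\xi x)$ satisfies
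\begin{equation}\label{d}
\<\partial x,(\partial y)b\>=\tau(\Gamma_\e(x,y)b),\qquad
\<\partial x,\partial y\>=-\<(L_\e+L_\e^*)x,y\>.
\end{equation}
In particular $\|\partial x\|=\|\partial x^*\|$ and
$\|\Gamma_\e(x,y)\|_1\le\|\partial x\|\|\partial y\|$. Also
$\|\partial x\|^2\le2\|x\|_2\|Lx\|_2$ on $M\cap D(L)$, and likewise for $L^*$.
The adjoint semigroup $\phi^*$ is Markov, and we mark its objects with a hat.
The map $a\xi b\mapsto b^*\hat\xi a^*$ is antiunitary and sends $\partial x$ to
$-\hat\partial x^*$. Hence
\begin{equation}\label{hat}
\tau(\hat\Gamma_\e(x,y)b)=\<\partial y^*,b\,\partial x^*\>.
\end{equation}

The set $\B=\{x\in M:\sup_\e\|\partial_\e x\|<\infty\}$ is a $*$-algebra. It
contains the weakly dense self-adjoint subspaces $D_+=M\cap D(L)$ and
$D_-=M\cap D(L^*)$. Let $\A\subset\B$ be the algebra they generate. We write
$|x|_\e=\|x\|_2+\|\partial_\e x\|$ and $|x|_0=\lim|x|_\e$. By \eqref{d},
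\begin{equation}\label{res}
\begin{aligned}
\e\|\partial_\e x\|^2&=\|x\|_2^2-\|Tx\|_2^2+\|x-Tx\|_2^2,\\
0\le\e\lim_{s\to0}\|\partial_sTx\|^2&=\|x\|_2^2-\|Tx\|_2^2-\|x-Tx\|_2^2,
\end{aligned}
\end{equation}
and the same holds for $T^*$. So $|Tx|_0\le|x|_\e$ and $|T^*x|_0\le|x|_\e$.

\begin{definition}
Let $\C\subset\B$ be a unital $*$-subalgebra. A \emph{L\'evy--Khintchine
decomposition} on $\C$ consists of
\begin{itemize}
\item a Hilbert $\C$-$\C$ bimodule $K$ with an antiunitary involution $J$ such
that $J(a\eta b)=b^*(J\eta)a^*$, and a derivation $\delta:\C\to K$ with
$\delta(x^*)=J\delta x$;
\item a von Neumann algebra $N$ (possibly $0$) with a normal semifinite faithful
trace $\Tr$, and unital $*$-homomorphisms $\pi_0,\pi_1:\C\to N$ with
$\pi_1x-\pi_0x\in L^2(N)$;
\end{itemize}
such that $\lim\tau(\Gamma_\e(x,y)b)$ is the right hand side of \eqref{LK} for
all $x,y,b\in\C$. The actions on $K$ and the $\pi_i$ are required to be
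contractive for the norm of $M$.
\end{definition}

Let $Q$ be the algebraic unital free product of two copies of $\C$, and $I$ the
ideal generated by $q(\C)$. By \eqref{Leib}, $I$ is spanned by $q(\C)Q$ and also
by $Qq(\C)$. Given a decomposition, $K\oplus L^2(N)$ is a $Q$-$Q$ bimodule,
$x^{[i]}$ acting as $x\oplus\pi_ix$. There is a bimodule map
\[
I\to K\oplus L^2(N),\quad u\mapsto[u],\qquad
[q(x)]=\delta x\oplus(\pi_1x-\pi_0x).
\]
Its first component is the restriction of the derivation of $Q$ given by
$x^{[0]}\mapsto0$, $x^{[1]}\mapsto\delta x$; this restriction is bimodular
because $I$ acts by zero on $K$. Let $\H$ be the closure of $[I]$. Since
$[u]\mapsto[u^*]$ is isometric, the bilinear form $\Theta(u,v)=\<[u^*],[v]\>$
on $I$ satisfies, for $a\in Q$,
\begin{equation}\label{Theta}
\Theta(u,v)=\Theta(v,u),\quad\Theta(ua,v)=\Theta(u,av),\quad
\Theta(au,v)=\Theta(u,va).
\end{equation}
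By \eqref{Leib} and \eqref{d}, formula \eqref{LK} says that
\begin{equation}\label{iota}
\iota:\ a^{[1]}[q(x)]b^{[0]}\longmapsto\big(a(\partial_\e x)b\big)_\e
\end{equation}
is an isometry from a subspace of $\H$ to the ultraproduct of the $H_\e$. By
\eqref{hat} and \eqref{Theta}, $(K,-\delta,N,\pi_1,\pi_0)$ is a decomposition
for $\phi^*$. So every statement below has a \emph{reversed} version, in which
$\phi$ and $\phi^*$, $D_+$ and $D_-$, early and late are exchanged, and $\Theta$
is unchanged.

\begin{proposition}\label{nec}
A Markov semigroup with a dilation has a L\'evy--Khintchine decomposition on
$\B$.
\end{proposition}

\begin{proof}
The tracial states of $\P$ form a weak-$*$ compact convex set, so $T_\e$ is
factorizable, by some trace $\theta_\e$. Then
$\theta_\e(q(x)^*q(y)b^{[0]})=\e\tau(\Gamma_\e(x,y)b)$. Thus, for $\C=\B$, the
formula $\<u,v\>=\lim\e^{-1}\theta_\e(u^*v)$ defines a finite positive form on
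$I$. Let $\H$ be the separated completion and $[u]$ the class of $u$. It is a
$Q$-$Q$ bimodule with actions contractive for the norm of $\P$, and
$J[u]=[u^*]$ is antiunitary.

Let $P$ be the projection onto the closure of $[I^2]$. It commutes with $J$ and
with both actions. The ideal $I$ acts by zero on both sides of $K=(1-P)\H$. So
$K$ is a $\B$-$\B$ bimodule, and $\delta x=(1-P)[q(x)]$ is a real derivation.
For $u,v\in I$ we have $uP[v]=[uv]=(P[u])v$. Therefore $P[u]\cdot P[v]=[uv]$ and
$P[u]^*=P[u^*]$ are well defined, and they make $P[I]$ a Hilbert algebra. Let
$N$ be its left von Neumann algebra with the natural trace
\cite[I.5--I.6]{Di}. As $N$ is the commutant of the right multiplications, it
contains the left action $\pi_ix$ of $x^{[i]}$ on $P\H$. Splitting
$\<[q(x)],[q(y)b^{[0]}]\>$ along $K\oplus P\H$ gives \eqref{LK}.
\end{proof}

\section{Construction of a trace}

\subsection{Regular semigroups}

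\begin{definition}\label{reg}
A family $(r_\e)$ in $L^1(M)$ is \emph{tame} if for every $\alpha>0$ there is
$v\in M$ such that, for small $\e$,
\[
|\tau((r_\e-v)y)|\le\alpha\,(\|y\|+\|\partial_\e y\|)\qquad(y\in M).
\]
The semigroup is \emph{regular} if $\Gamma_\e(x,x)$ is tame for every
$x\in D_+$ and $\hat\Gamma_\e(x,x)$ is tame for every $x\in D_-$.
\end{definition}

This imitates the description, as elements of $L^1+H^{-1}$, of the measures
which charge no set of capacity zero \cite{BGO}. Tame families form a vector
space. It contains the $L^1$-convergent families, is closed for
$\lim\|\cdot\|_1$, and is stable under multiplication by elements of $\B$.

\emph{Until Theorem \ref{main}, $\phi$ is regular and has a L\'evy--Khintchine
decomposition on $\A$.} By polarization, $\Gamma_\e(x,y)$ and $L_\e(xy)$ are
tame for $x,y\in D_+$.

Call a family $p_\e$ of seminorms on $M$ \emph{controlled} if for every
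$\alpha>0$ there is $C$ with $p_\e(y)\le\alpha\|y\|+C|y|_\e$ for small $\e$ and
all $y$. An example is $|\tau(r_\e y)|$ with $r_\e$ tame. Since
$|y^*y|_\e\le2\|y\||y|_\e$, the family $p_\e$ is controlled as soon as
$p_\e(y)^2\le p'_\e(y^*y)$ or $p_\e(y)^2\le p'_\e(yy^*)$ with $p'_\e$
controlled. The next lemma uses regularity only.

\begin{lemma}\label{control}
For $z\in\A$, the seminorms $\|y\,\partial z\|$ and $\|(\partial z)y\|$ are
controlled.
\end{lemma}

\begin{proof}
Let $z\in D_+$. We have $\|(\partial z)y\|^2=\tau(\Gamma_\e(z,z)yy^*)$, so the
second family is controlled. From $\|\partial(yz)\|=\|\partial(z^*y^*)\|$ we get
$\|y\,\partial z\|\le\|(\partial z^*)y^*\|+2\|z\|\|\partial y\|$, so the first
is too. The case $z\in D_-$ follows through the antiunitary $H_\e\to\hat H_\e$.
The property passes to products, because
$y\,\partial(zz')=yz\,\partial z'+(y\,\partial z)z'$ and
$|yz|_\e\le\|z\||y|_\e+\|y\,\partial z\|$, and similarly on the right.
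\end{proof}

Let $\H_+\subset\H$ be the closed span of the $[q(x)]b^{[0]}$ with $x\in D_+$,
$b\in\A$, and let $P_+$ be the projection onto it.

\begin{lemma}\label{cont}
\begin{enumerate}
\item[(a)] For $\eta\in\H$ and $\alpha>0$ there is $C$ such that
$\|y^{[i]}\eta\|+\|\eta y^{[i]}\|\le\alpha\|y\|+C|y|_0$ for $y\in\A$, $i=0,1$.
\item[(b)] If $z\in D_+D_+$, then $(T_sz)^{[1]}\to z^{[1]}$ strongly on $\H$ as
$s\to0$. The left action of $x^{[1]}$ commutes with $P_+$ for $x\in D_+$.
\item[(c)] If $x\in D_+$ and $b\in\A$, then $[q(x)](b-T_s^*b)^{[0]}\to0$ as
$s\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For the left actions it suffices, by density, to take $\eta=[q(z)]$. Then
$\|y^{[1]}\eta\|=\lim\|y\,\partial z\|$ and
$\|y^{[0]}\eta\|=\lim\|(\partial z^*)y^*\|$, and Lemma \ref{control} applies.
The involution gives the right actions.

(b) Let $p=z-T_sz$, so that $LT_sz=-p/s$. Given $\alpha$, choose $v$ for the
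tame family $L_\e z$. Then
\[
\|[q(p)]\|^2=-2\lim\Re\<p,L_\e z\>-\tfrac2s\|p\|_2^2
\le2\alpha\big(2\|z\|+\|[q(p)]\|\big)+2\|v\|\|p\|_2 .
\]
Hence $|p|_0\to0$, and (a) gives the first claim. As $T_sz\in D_+$, we also get
$[q(z)]\in\H_+$. So $x^{[1]}[q(y)]=[q(xy)]-[q(x)]y^{[0]}\in\H_+$ for
$x,y\in D_+$, which gives the second claim.

(c) For $p=b-T_s^*b$, both $\|p\|$ and $|p|_0\le|b|_0+|b|_s$ stay bounded, while
$\|p\|_2\to0$. Tameness gives
\[
\|[q(x)]p^{[0]}\|^2=\lim\tau(\Gamma_\e(x,x)pp^*)
\le\alpha(\|p\|^2+2\|p\||p|_0)+\|v\|\|p\|_2^2.\qedhere
\]
\end{proof}

\subsection{A single time step}

We use Boca's theorem \cite{Bo} (see also \cite{DK}). Let $A_1,A_2$ be unital
$C^*$-algebras with conditional expectations onto a common unital subalgebra
$D$, and let $\Phi_i:A_i\to B(X)$ be u.c.p.\ maps restricting to the same
representation of $D$. Then there is a common u.c.p.\ extension $\Phi$ to the
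full free product $A_1\star_DA_2$ with
$\Phi(a_1\cdots a_m)=\Phi_{i_1}(a_1)\cdots\Phi_{i_m}(a_m)$ on alternating
products of centered elements.

An \emph{admissible word} is a product of letters $x^{[1]}$, $x\in D_+$, and
$y^{[0]}$, $y\in D_-$.

\begin{proposition}\label{step}
For each $\e$ there are a u.c.p.\ map $E:\P\to M$ with $E(x^{[0]})=x$ and
$E(x^{[1]})=Tx$, a Hilbert $\P$-$M$ bimodule $\widetilde X_\e$, a vector
$\Omega$ in it with $\<\Omega,w\Omega c\>=\tau(E(w)c)$, and an isometry
$j=j_\e:\H\to\widetilde X_\e$, as follows. Embed $H_\e$ in $\widetilde X_\e$ by
$a\xi b\mapsto a^{[1]}\Omega b$, so that $\partial x=\e^{-1/2}q(x)\Omega$. Then,
for $x,y\in D_+$, $b\in\A$, $\eta\in\H$ and $w$ admissible:
\begin{enumerate}
\item[(i)] $(\partial x)b\approx j([q(x)]b^{[0]})$;
\item[(ii)] $w\,j\eta\approx j(w\eta)$;
\item[(iii)] the seminorms $a\mapsto\|a^{[i]}j\eta\|$, $i=0,1$, are controlled;
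\item[(iv)] $r_\e=\e^{-1}E(q(x)wq(y))$ is tame, and
$\lim\tau(r_\e b)=\Theta(q(x),wq(y)b^{[0]})$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: the construction.}
The u.c.p.\ maps $T,T^*$ take their values in $\A$. Let $\K_\e$ be the
Stinespring completion of $\H\otimes M$ for
\[
\<\eta\otimes c,\eta'\otimes c'\>=\<\eta,\eta'\,T^*(c'c^*)^{[0]}\>.
\]
It carries commuting actions of $Q$ on the left and $M$ on the right. Put
$j\eta=\eta\otimes1$, $X_\e=L^2(M)\oplus\K_\e$ and $\Omega=1\oplus0$.

Let $x,y,c\in M$, $x'=Tx$, $y'=Ty$. Since $T^*c\in D(L^*)$ and $\e Lx'=x'-x$,
\begin{align*}
\e\<[q(x')]\otimes1,[q(y')]\otimes c\>
&=\e\lim_{s\to0}\tau(\Gamma_s(x',y')T^*c)\\
&=\tau\big(\{T(x^*y'+x'^*y-x'^*y')-x'^*y'\}c\big).
\end{align*}
This means that
\[
\<x\xi,y\xi c\>=\<x',y'c\>+\e\<[q(x')]\otimes1,[q(y')]\otimes c\>
+\<(x-x')\xi,(y-y')\xi c\>.
\]
Hence $W(x\xi c)=T(x)c\oplus\sqrt\e\,[q(Tx)]\otimes c$ defines a right
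$M$-linear contraction $W:H_\e\to X_\e$. It maps $\xi c$ isometrically to $c$.
So $W^*c=\xi c$, and $V=(1-WW^*)^{1/2}$ vanishes on $L^2(M)$. The maps
\[
\sigma_1(x)=WxW^*+V(Tx)^{[1]}V,\qquad\sigma_0(x)=x\oplus(T^*x)^{[0]}
\]
are u.c.p.\ from $M$ to the commutant of the right action on $X_\e$. Boca's
theorem over $\mathbb C$ extends them to a u.c.p.\ map $\sigma$ from $\P$ to
this commutant. Let $E(w)\in M$ be the compression of $\sigma(w)$ to $L^2(M)$;
it has the required values on the two copies of $M$. Let
$\widetilde X_\e\supset X_\e$ be the minimal Stinespring space of $\sigma$, to
which the right action lifts. Note that $x^{[0]}\Omega=\Omega x$, and that the
projection of $(\partial x)b\in\widetilde X_\e$ onto $X_\e$ is
$W((\partial x)b)$.

\textbf{Step 2: proof of (i).}
For $x\in D_+$ and $\eta=[q(x)]$ we have
$W\partial x=\sqrt\e L_\e x\oplus[q(Tx)]\otimes1\approx j\eta$. Moreover
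\[
\|\eta b^{[0]}\otimes1-\eta\otimes b\|^2
=\<\eta,\eta\,(bb^*-T^*(b)b^*-bT^*(b)^*+T^*(bb^*))^{[0]}\>
\]
tends to $0$ by Lemma \ref{cont}(c). Thus
$W((\partial x)b)\approx j(\eta b^{[0]})$. By \eqref{iota}, the norm of
$(\partial x)b$ has the same limit as the norm of this projection, and (i)
follows.

\textbf{Step 3: proof of (ii).}
In the ultraproducts, Step 2 says that $W\iota=j$ on $\H_+$. As $W$ is a
contraction and $\iota,j$ are isometries, $W^*j=\iota$ on $\H_+$. If
$\eta\perp\H_+$, then
\begin{equation}\label{orth}
\<[q(x)]\otimes c,\eta\otimes c'\>=0\qquad(x\in D_+,\ c,c'\in M),
\end{equation}
and so $W^*j\eta=0$. Therefore
\begin{equation}\label{WV}
W^*j=\iota P_+,\qquad Vj=j(1-P_+).
\end{equation}
With Lemma \ref{cont}(b) this gives $\sigma_1(z)j\eta\approx j(z^{[1]}\eta)$ for
$z\in D_+D_+$. Take $z=x$ and $z=x^*x$, with $x\in D_+$. We find that the
projection of $x^{[1]}j\eta$ onto $X_\e$ is $\approx j(x^{[1]}\eta)$, and that
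$\|x^{[1]}j\eta\|\to\|x^{[1]}\eta\|$. Hence
$x^{[1]}j\eta\approx j(x^{[1]}\eta)$. The same argument applies to early
letters, using $\sigma_0$ and the reversed Lemma \ref{cont}(b). This proves
(ii).

\textbf{Step 4: proof of (iii) and (iv).}
We have
\begin{align*}
\|a^{[0]}j\eta\|^2&=\<\eta,T^*(a^*a)^{[0]}\eta\>,\\
\|a^{[1]}j\eta\|^2&=\|aW^*j\eta\|^2+\<Vj\eta,T(a^*a)^{[1]}Vj\eta\>.
\end{align*}
So (iii) follows from \eqref{WV}, Lemma \ref{control}, Lemma \ref{cont}(a) and
the inequalities stated after \eqref{res}.

For (iv), put $\eta=w[q(y)]$. Then
$\tau(r_\e c)=\<\partial x^*,w(\partial y)c\>$ and $w\,\partial y\approx j\eta$.
With (i) this gives the stated limit. By \eqref{orth}, the contribution of
$(1-P_+)\eta$ tends to $0$ uniformly for $\|c\|\le1$. Approximate $P_+\eta$ by a
finite sum $\sum[q(z_i)]b_i^{[0]}$ with $z_i\in D_+$ and use (i). This
approximates $r_\e$, for $\lim\|\cdot\|_1$, by the tame family
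$\sum\Gamma_\e(x^*,z_i)b_i$.
\end{proof}

The map $E$ is a conditional expectation onto the early copy of $M$. The
reversed construction gives a conditional expectation $F:\P\to M$ onto the late
copy, with $F(x^{[0]})=T^*x$. If we had $\tau E=\tau F$, this state would be a
trace. We shall see that the defect is negligible even after about $t/\e$ steps.

\subsection{Composition of steps and positivity}

Fix $t>0$ and let $n=\lfloor t/\e\rfloor$. Maps are applied entrywise to
matrices. The entry $(i,i+l)$ of a matrix is said to have \emph{level} $l$.

\begin{lemma}\label{chain}
There are conditional expectations $\mathbf E,\mathbf F:\P\to M$, onto the early
and the late copy respectively, with $\mathbf E(x^{[1]})=T^nx$ and the following
property. Let $a,b\in M_d(M)$ be strictly upper triangular. There are strictly
upper triangular $f_k,h_k\in M_d(M)$, $0\le k\le n$, with $f_n=a$ and $h_0=b$,
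bounded in terms of $d,\|a\|,\|b\|$ only, such that the matrices
\[
G_k=(1-h_k-f_k)^{-1},\quad R_k=(1-h_k^{[0]}-f_{k+1}^{[1]})^{-1},\quad
R=(1-b^{[0]}-a^{[1]})^{-1}
\]
satisfy $\mathbf E(R)=G_0$, $\mathbf F(R)=G_n$ and
\begin{equation}\label{sub}
E(R_k)=G_k,\qquad F(R_k)=G_{k+1}\qquad(0\le k<n).
\end{equation}
Moreover
\begin{equation}\label{ric}
f_k=Tf_{k+1}+E\big(q(f_{k+1})R_k\,q(f_{k+1})\big)
-(f_k-f_{k+1})G_k(f_k-f_{k+1}),
\end{equation}
and $h$ satisfies the reversed equation.
\end{lemma}

\begin{proof}
Let $S=(1-h_k-f_{k+1})^{-1}$ and $Z=f_k-f_{k+1}$. Two applications of the
resolvent identity give $G_k=S+S(Z+ZG_kZ)S$ and
\[
E(R_k)=S+S\big\{Tf_{k+1}-f_{k+1}+E(q(f_{k+1})R_kq(f_{k+1}))\big\}S .
\]
So \eqref{sub} is equivalent to \eqref{ric} and its reverse. The entries of
level $l$ of the last two terms of \eqref{ric} involve only entries of $f,h$ of
level less than $l$. The system can therefore be solved level by level.

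We define conditional expectations $\mathbf E_k:\P\to M$ onto the early copy by
downward induction. Let $\mathbf E_n$ be the homomorphism which is the identity
on both copies. Write $M\star M\star M=\P\star_M\P$, with copies $[0],[1],[2]$
and amalgamation over $[1]$. Equip the first factor with $F$ and the second with
$\mathbf E_{k+1}$. Boca's theorem, applied to the identity and to
$\mathbf E_{k+1}$, gives a conditional expectation $\Pi$ onto the first factor.
It kills every alternating centered product having a term in the second factor.
Let $\mathbf E_k$ be the restriction of $E\circ\Pi$ to the free product of the
copies $[0]$ and $[2]$. Then $\mathbf E_k(x^{[1]})=T^{n-k}x$. We claim that
\begin{equation}\label{claim}
\mathbf E_k\big((1-h_k^{[0]}-a^{[1]})^{-1}\big)=G_k .
\end{equation}
This is clear for $k=n$. Assume it for $k+1$, let $G=G_{k+1}^{[1]}$, and write
\[
R_k=(1+X)G,\qquad(1-h_{k+1}^{[1]}-a^{[2]})^{-1}=(1+Y)G .
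\]
The matrices $X,Y$ are strictly upper triangular. By \eqref{sub} and the
induction hypothesis, their entries are centered elements of the first and the
second factor. Now
$1-h_k^{[0]}-a^{[2]}=G^{-1}\{(1+X)^{-1}+(1+Y)^{-1}-1\}$, so
\[
(1-h_k^{[0]}-a^{[2]})^{-1}=(1+Y)(1-XY)^{-1}(1+X)G .
\]
Expanding, we see that $\Pi$ maps this to $(1+X)G=R_k$. Applying $E$ proves
\eqref{claim}.

By \eqref{claim}, $f_k-T^{n-k}a$ is a sum, depending only on $d$, of terms of
degree at least $2$ in $h_k$ and $a$, formed with products and the complete
contraction $\mathbf E_k$. The reversed construction gives maps $\mathbf F_k$
and a similar expression for $h_k$ in terms of $f_k$ and $b$. The uniform bounds
follow by induction on the level. Take $\mathbf E=\mathbf E_0$ and
$\mathbf F=\mathbf F_n$.
\end{proof}

\subsection{Approximation of the discrete evolutions}

Proposition \ref{step} is about fixed elements, whereas $f_k$ and $h_k$ depend
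on $\e$. We need to approximate them by finitely many fixed elements.

An \emph{array} is a family $u=(u_k^\e)_{0\le k\le n}$, of elements of $M$ or of
vectors. We put $\|u\|_\omega=\lim(\e\sum_k\|u_k\|^2)^{1/2}$, using the $L^2$
norm in $M$. A \emph{step array} in $M$ is constant on each of a fixed number of
blocks of consecutive indices; the blocks may depend on $\e$, the values may
not. For arrays in $M$, we write $u^\nu\to u$ if all operator norms are
uniformly bounded and
$\|u^\nu-u\|_\omega+\|\partial(u^\nu-u)\|_\omega\to0$. Let $\S_\pm$ be the set
of limits of sequences of $D_\pm$-valued step arrays. These sets are stable
under reversing the index or shifting it by one. An array $r$ is \emph{tame} if
for every $\alpha>0$ there is a step array $v$ such that, for small $\e$ and all
$y_k\in M$,
\begin{equation}\label{tame}
\Big|\e\sum_k\tau((r_k-v_k)y_k)\Big|\le
\alpha\Big(\max_k\|y_k\|+\big(\e\sum_k\|\partial y_k\|^2\big)^{1/2}\Big).
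\end{equation}
Tame arrays form a vector space, closed for $\lim\e\sum_k\|\cdot\|_1$. It
contains the arrays given by one tame family on each of a fixed number of
blocks.

\begin{lemma}\label{linear}
Let $f$ be an array with $\|f_k\|\le c$, $f_n$ independent of $\e$, and
$f_k=Tf_{k+1}+\e r_k$ with $r$ tame. Then $f\in\S_+$ and
$\lim\sum_k\|f_k-f_{k+1}\|_2^2=0$.
\end{lemma}

\begin{proof}
If $\|y\|\le1$, then \eqref{res} for $T^*$ telescopes to
$\e\sum_{k\ge0}\|\partial T^{*k}y\|^2\le2$. Testing \eqref{tame} on this
sequence gives, for $l\le m$,
\begin{equation}\label{Duh}
\Big\|f_l-T^{m-l}f_m-\e\sum_{l\le k<m}T^{k-l}v_k\Big\|_1\le3\alpha .
\end{equation}
Recall that $T^{\lfloor s/\e\rfloor}\to\phi_s$ strongly, uniformly on $[0,t]$.
Taking $m=n$, we see that $f_{\lfloor s/\e\rfloor}$ converges in $L^1$ to some
$f(s)$. Being bounded, it converges in $L^2$, and $\|f(s)\|\le c$.

Let $0=s_0<\dots<s_p=t$ have mesh at most $\beta$, and let
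$k_i=\lfloor s_i/\e\rfloor$. Applying resolvents to $f(s_i)$, choose
$x_i\in D_+$ with $\|x_i\|\le c$ and $\sum_i\|f(s_i)-x_i\|_2\le\beta$. For
$k_{i-1}\le k\le k_i$ put
\[
g^i_k=T^{k_i-k}x_i,\qquad u^i_k=f_k-g_k^i,\qquad\text{so that}\quad
u_k^i=Tu^i_{k+1}+\e r_k .
\]
By \eqref{Duh}, $\gamma:=\lim\max_{i,k}\|u_k^i\|_1\le
3\alpha+\beta\max\|v_k\|+\beta$ for each pair $(\alpha,v)$. Thus $\gamma\to0$
as $\beta\to0$. Set
\[
\Sigma=\sum_i\Big(\|u^i_{k_{i-1}}\|_2^2+\sum_{k_{i-1}\le k<k_i}
\big(\|u^i_{k+1}\|_2^2-\|Tu^i_{k+1}\|_2^2+\|\e r_k\|_2^2\big)\Big).
\]
By \eqref{res},
\begin{equation}\label{en}
\e\sum_{i,k}\|\partial u_k^i\|^2\le2\Sigma,\qquad
\sum_{i,k}\|u_k^i-u^i_{k+1}\|_2^2\le2\Sigma .
\end{equation}
Substituting $Tu^i_{k+1}=u_k^i-\e r_k$ and using \eqref{tame}, we find
\begin{align*}
\Sigma&=\sum_i\|u_{k_i}^i\|_2^2
+2\e\sum_i\sum_{k_{i-1}\le k<k_i}\Re\<u_k^i,r_k\>\\
&\le\beta^2+2\alpha(2c+\sqrt{2\Sigma})+2t\gamma\max\|v_k\|+o(1).
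\end{align*}
Since $\alpha$ is arbitrary, $\lim\Sigma$ tends to $0$ with $\beta$.

Next, $\|g_k^i-g_{k+1}^i\|_2\le\e\|Lx_i\|_2$. With \eqref{en} this proves the
assertion on increments. Finally, $g^i$ is a uniform $L^2$-limit of step arrays
with values $\phi_sx_i\in D_+$, of norm at most $c$. The differences $z$ satisfy
$\|\partial z\|^2\le4\|z\|_2\|Lx_i\|_2$. With \eqref{en} and $\gamma\to0$, this
gives $f\in\S_+$.
\end{proof}

\subsection{Traciality}

Consider a word $w=z_1^{[e_1]}\cdots z_m^{[e_m]}$, and call $j$ late if $e_j=1$,
early if $e_j=0$. Put $q_j=q(z_j)$, $p_j=z_1\cdots z_{j-1}$,
$s_j=z_{j+1}\cdots z_m$ and $z_{ij}=z_{i+1}\cdots z_{j-1}$. Let $w_{ij}$ be the
subword of $w$ strictly between the positions $i$ and $j$.

\begin{lemma}\label{defect}
We have
\begin{equation}\label{def}
\begin{aligned}
\frac{(\tau E-\tau F)(w)}\e
={}&\sum_{i<j\text{ late}}\frac{\tau(E(q_iw_{ij}q_j)s_jp_i)}\e
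-\sum_{i<j\text{ early}}\frac{\tau(F(q_iw_{ij}q_j)s_jp_i)}\e\\
&-\sum_{i<j}\<\partial z_i^*,z_{ij}(\partial z_j)s_jp_i\>
+\sum_{j\text{ early}}\<\partial z_j^*,\partial(s_jp_j)\>,
\end{aligned}
\end{equation}
where in the first two sums both indices have the stated type. If $w$ is
admissible, this tends to $0$.
\end{lemma}

\begin{proof}
Write each late letter as $z_j^{[0]}+q_j$, expand, and group the terms by the
first and the last $q$ they contain. This gives
\[
\tau E(w)=\tau(z_1\cdots z_m)+\e\sum_{j\text{ late}}\tau(L_\e(z_j)s_jp_j)
+\sum_{i<j\text{ late}}\tau(E(q_iw_{ij}q_j)s_jp_i).
\]
There is a reversed formula for $\tau F(w)$. When all letters are made late, the
left hand side is $\tau(z_1\cdots z_m)$. This shows that
$\sum_j\tau(L_\e(z_j)s_jp_j)$ is the third term of \eqref{def}, sign included.
What remains is $-\sum_{j\text{ early}}\tau((L_\e+L_\e^*)(z_j)s_jp_j)$, which is
the fourth term by \eqref{d}.

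Let $w$ be admissible and put $U_j=w_{0j}-p_j^{[1]}\in I$. For fixed $j$,
\begin{gather*}
\sum_{i<j,\ i\text{ late}}p_i^{[0]}q_iw_{ij}=U_j+q(p_j),\qquad
\sum_{i<j,\ i\text{ early}}p_i^{[1]}q_iw_{ij}=-U_j,\\
\sum_{i<j}p_i^{[0]}q_iz_{ij}^{[1]}=q(p_j).
\end{gather*}
By Proposition \ref{step}(iv), its reverse, \eqref{iota} and \eqref{Theta}, the
limit of \eqref{def} is therefore $\sum_j\lambda_j$. For $j$ late,
$\lambda_j=\Theta(U_j,q_js_j^{[0]})$. For $j$ early, using \eqref{Leib},
\begin{align*}
\lambda_j&=\Theta(U_j,q_js_j^{[1]})-\Theta(q(p_j),q_js_j^{[0]})
+\Theta(q_j,q(s_jp_j))\\
&=\Theta(U_j,q_js_j^{[1]})+\Theta(p_j^{[1]}q_j,q(s_j)).
\end{align*}
Now $U_{j+1}=U_jz_j^{[1]}$ for $j$ late, and
$U_{j+1}=U_jz_j^{[0]}-p_j^{[1]}q_j$ for $j$ early. Expand
$q(s_{j-1})=q(z_js_j)$ by the first formula of \eqref{Leib} in the late case and
by the second in the early case. In both cases
\[
\lambda_j=\Theta(U_j,q(s_{j-1}))-\Theta(U_{j+1},q(s_j)).
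\]
The sum vanishes, because $U_1=0$ and $q(s_m)=q(1)=0$.
\end{proof}

\begin{lemma}\label{arrays}
Let $(w_k)$ be an array of words of a fixed pattern, whose late letters are
arrays in $\S_+$ and whose early letters are arrays in $\S_-$. Then
$\lim\sum_k(\tau E-\tau F)(w_k)=0$. For $x,y\in\S_+$, the array
$\e^{-1}E(q(x_k)w_kq(y_k))$ is tame.
\end{lemma}

\begin{proof}
For step arrays this follows from Lemma \ref{defect} and Proposition
\ref{step}(iv). In general, approximate $x$, $y$ and all letters by step arrays,
marked with a superscript $\nu$.

Let $\mathcal Z$ be the $\|\cdot\|_\omega$-closure of the arrays of vectors
which, on each of a fixed number of blocks, equal $j_\e\eta$ for a fixed
$\eta\in\H$. If $u^\nu\to u$ and $\zeta\in\mathcal Z$, then
$\|(u^\nu-u)^{[i]}\zeta\|_\omega\to0$, by Proposition \ref{step}(iii) and
uniform boundedness. By (i) of that proposition, $\partial y\in\mathcal Z$. By
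(ii), $\mathcal Z$ is stable under admissible step letters, hence under their
limits. Induction on the length of $w$ now gives
\[
\|w^\nu\partial y^\nu-w\,\partial y\|_\omega\to0 .
\]
The same argument, with Lemma \ref{control} and the span of $\A(\partial\A)\A$
in place of $j(\H)$, gives
$\|a^\nu(\partial z^\nu)b^\nu-a(\partial z)b\|_\omega\to0$ whenever $a,z,b$ are
products of the given arrays or of their adjoints.

Every term of \eqref{def} is a scalar product of two vectors of these kinds, or
of their reversed versions. For instance
$\e^{-1}\tau(E(q(x)wq(y))c)=\<(\partial x^*)c^*,w\,\partial y\>$. By the
Cauchy--Schwarz inequality in $k$, the first assertion passes to the limit in
$\nu$. The same identity shows that $\e^{-1}E(q(x^\nu_k)w^\nu_kq(y^\nu_k))$
converges to $\e^{-1}E(q(x_k)w_kq(y_k))$ for $\lim\e\sum_k\|\cdot\|_1$. This
gives the second assertion.
\end{proof}

\begin{proposition}\label{trace}
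For every admissible word $w$, $\lim\tau\mathbf E(w)=\lim\tau\mathbf F(w)$.
\end{proposition}

\begin{proof}
Let $d=m+1$. Put $z_j$ in position $(j,j+1)$ of $a$ if $j$ is late, of $b$ if
$j$ is early, and $0$ elsewhere. Then $w$ is the entry $(1,d)$ of the matrix $R$
of Lemma \ref{chain}.

We claim that the entries of $f$ belong to $\S_+$, that those of $h$ belong to
$\S_-$, and that for all of them the sum of the squared $L^2$ norms of the
increments tends to $0$. Assume this for the levels less than $l$, and consider
an entry of level $l$ in \eqref{ric}. The second term on the right, divided by
$\e$, is a tame array by Lemma \ref{arrays}. The $L^1$ norms of the third term
have a sum tending to $0$, by the hypothesis on increments and the boundedness
of $G_k$. (For $l=1$ both terms vanish.) So Lemma \ref{linear} applies to this
entry of $f$, and its reverse applies to $h$. The claim follows.

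By Lemma \ref{chain},
\[
\tau\mathbf E(R)-\tau\mathbf F(R)=\tau(G_0)-\tau(G_n)
=\sum_{k<n}(\tau E-\tau F)(R_k).
\]
The entry $(1,d)$ of $R_k$ is a finite sum of words to which Lemma \ref{arrays}
applies.
\end{proof}

\subsection{Outcome of the construction}

\begin{theorem}\label{main}
Let $\phi$ be a Markov semigroup on $(M,\tau)$, and consider the conditions:
\begin{enumerate}
\item[(a)] $\phi$ has a dilation;
\item[(b)] $\phi$ has a L\'evy--Khintchine decomposition on $\B$;
\item[(c)] $\phi$ has a L\'evy--Khintchine decomposition on $\A$.
\end{enumerate}
Then (a)$\Rightarrow$(b)$\Rightarrow$(c). If $\phi$ is regular, the three
conditions are equivalent.
\end{theorem}

\begin{proof}
By Proposition \ref{nec}, only (c)$\Rightarrow$(a) remains. Fix $t>0$. The early
copy of $M$ centralizes the state $\theta=\lim\tau\mathbf E$ of $\P$, and the
late copy centralizes $\lim\tau\mathbf F$. By Proposition \ref{trace} these
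states agree on the $*$-algebra spanned by the admissible words, so $\theta$ is
a trace there. Its GNS von Neumann algebra receives trace preserving
$*$-homomorphisms from the algebras generated by $D_-$ and by $D_+$. These
algebras are weakly dense, so both homomorphisms extend normally to $M$. Since
\[
\theta(y^{[0]}x^{[1]})=\lim\tau(yT^nx)=\tau(y\phi_t(x))
\qquad(x\in D_+,\ y\in D_-),
\]
the map $\phi_t$ is factorizable. This holds for every $t$, and \cite{Ar} gives
the dilation.
\end{proof}

\section{Applications}

\subsection{Non-symmetric Dirichlet forms}

\begin{theorem}\label{forms}
Let $\phi$ be the semigroup of a conservative non-symmetric completely Dirichlet
form, that is, a Markov semigroup whose generator is associated with a coercive
closed form $\E(x,y)=-\<x,Ly\>$. Then $\phi$ has a dilation if and only if
\[
\tau(\Gamma(x,y)b):=\E(xb^*,y)+\E(b^*y^*,x^*)-\E(b^*,x^*y)
\]
has a L\'evy--Khintchine decomposition \eqref{LK} on $M\cap D(\E)$.
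\end{theorem}

\begin{proof}
We use the following standard facts (\cite[Lemma I.2.11, Theorem I.2.13]{MR},
recalled in \cite[Lemma 2]{Da}). The domain $D(\E)$ consists of the $x$ for
which $\Re\<x,L_\e x\>$ is bounded. On it $-\<x,L_\e y\>\to\E(x,y)$. The space
$D(L)$ is dense in $D(\E)$, and $|\<y,L_\e z\>|\le C|y|_\e\|z\|_{D(\E)}$.

Thus $\B=M\cap D(\E)$, and the expression in the statement is
$\lim\tau(\Gamma_\e(x,y)b)$. Approximating $z\in\B$ in $D(\E)$ by
$z'\in D(L)$, for which $L_\e z'$ converges in $L^2$, shows that $L_\e z$ is
tame. Taking $z=x^*x$, we see that $\Gamma_\e(x,x)$ is tame for $x\in D_+$. The
same applies to the adjoint form. So $\phi$ is regular and Theorem \ref{main}
applies.
\end{proof}

\subsection{Generators without sector condition}

The next result covers, for instance, all uniformly continuous semigroups and
all Markov semigroups of Fourier multipliers, with complex symbols, on discrete
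groups.

\begin{theorem}\label{cores}
Let $\phi$ be a Markov semigroup, and let $\C\subset M$ be a unital $*$-algebra
which is a core for $L$ and for $L^*$ in $L^2(M)$. Then $\phi$ has a dilation if
and only if $\Gamma$ has a L\'evy--Khintchine decomposition \eqref{LK} on $\C$.
\end{theorem}

\begin{proof}
For $x\in\C$, $\Gamma_\e(x,x)$ converges in $L^2$. The bounds following
\eqref{d} then show that it converges in $L^1$ for every $x\in D_+$. The same
holds for $\phi^*$, so $\phi$ is regular. It remains to extend a decomposition
from $\C$ to $\A$.

Let $\bar\C$ be the closure of $\C$ in $(\A,|\cdot|_0)$. It contains $D_+$ and
$D_-$. We first obtain bounded approximations, by a truncation argument familiar
from \cite{DL}. Let $x=x^*\in\bar\C$ and let $x_\nu=x_\nu^*\in\C$ tend to $x$.
Let $g$ be the truncation of the identity function at $\pm\|x\|$. Choose real
polynomials $g_\nu$ with $|g_\nu-g|\le1/\nu$ and $|g_\nu'|\le2$ on
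$[-\|x_\nu\|,\|x_\nu\|]$. Then $y_\nu=g_\nu(x_\nu)$ tends to $x$ in $L^2$. The
joint spectral theorem for the left and right actions of $x_\nu$ on $H_\e$ gives
$\|\partial y_\nu\|\le2\|\partial x_\nu\|$. For $c\in\C$,
\[
\lim_\e\<\partial c,\partial(y_\nu-x)\>=-\<(L+L^*)c,y_\nu-x\>\longrightarrow0 .
\]
So $y_\nu\to x$ weakly in $\bar\C$. By Mazur's lemma, $x$ is a
$|\cdot|_0$-limit of elements of $\C$ of norm at most $\|x\|+o(1)$.

By Lemma \ref{control}, the product of $\A$ is $|\cdot|_0$-continuous on bounded
sets. Hence $\bar\C$ is an algebra, and $\bar\C=\A$.

Given a decomposition on $\C$, replace $K$ by the closed span of
$\delta(\C)\C$. Replace $N$ by the weak closure of the image of $I$, cutting the
$\pi_i$ down by its unit. Then $\H=K\oplus L^2(N)$, and the proof of Lemma
\ref{cont}(a) is valid for $y\in\C$. So if a bounded sequence $x_\nu\in\C$ tends
to $x\in\A$ for $|\cdot|_0$, its actions on $K$ and the $\pi_ix_\nu$ converge
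$*$-strongly, while $\delta x_\nu$ and $\pi_1x_\nu-\pi_0x_\nu$ converge in
Hilbert norm. The limits depend only on $x$. The algebraic relations and
\eqref{LK} pass to the limit. Contractivity follows from the norm bound above,
applied to $x^*x$.
\end{proof}

In both theorems, the existence of a dilation depends on the generator only
through $\Gamma$. It is therefore insensitive to drifts. The case $N=0$ reads as
follows.

\begin{corollary}\label{der}
A Markov semigroup has a dilation in each of the following cases.
\begin{enumerate}
\item[(a)] It comes from a non-symmetric Dirichlet form whose antisymmetric part
is a derivation in the sense of \cite{Da}, that is, $\E$ and its adjoint have
the same carr\'e du champ on $M\cap D(\E)$.
\item[(b)] A unital $*$-algebra $\C\subset M$ is a core for $L$ and $L^*$, and
$L-L^*$ is a derivation on $\C$.
\end{enumerate}
\end{corollary}

\begin{proof}
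In both cases $\lim\tau((\Gamma_\e-\hat\Gamma_\e)(x,y)b)=0$ on the relevant
algebra. Let $\delta x=(\partial_\e x)_\e$, and let $K$ be the closed span of
the $(\delta x)b$ in the ultraproduct of the $H_\e$. By \eqref{d} and
\eqref{hat}, $J((\delta x)b)=b^*\delta(x^*)$ is isometric. By the Leibniz rule,
$J(a(\delta x)b)=b^*\delta(x^*)a^*$. This is a decomposition with $N=0$.
\end{proof}

Case (a) is the dilation statement of \cite[Theorem 20]{Da}, without the core
condition and without the requirement that $\Gamma$ be $L^1$-valued.

\subsection{Matrix algebras}

On matrices the criterion gives the list of generators. It extends the formula
of K\"ummerer and Maassen \cite{KM}, which corresponds to a commutative $N_0$.

\begin{corollary}
A Markov semigroup on $M_d(\mathbb C)$ has a dilation if and only if
\[
Lx=i[h,x]-\frac12\sum_j[a_j,[a_j,x]]
+(\mathrm{id}\otimes\Tr)\Big(w^*xw-\frac12w^*wx-\frac12xw^*w\Big).
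\]
Here $h,a_j$ are finitely many self-adjoint matrices, $(N_0,\Tr)$ is semifinite,
$x$ stands for $x\otimes1$ in the last term, and $w\in M_d(\mathbb C)\otimes N_0$
is square integrable with $1+w$ unitary.
\end{corollary}

\begin{proof}
Such a generator satisfies \eqref{LK} with $\delta x=(i[a_j,x])_j$,
$\pi_0x=x\otimes1$ and $\pi_1=u^*\pi_0(\cdot)u$, where $u=1+w$. Two generators
with the same $\Gamma$ differ by some $i[h,\cdot]$. So it suffices to bring any
decomposition to this form.

We may take $K$ finite dimensional. Then $(K,J)$ is a sum of copies of
$(L^2(M_d),*)$, and the components of $\delta$ are inner $*$-derivations. Next,
$\pi_0$ identifies $N$ with some $M_d(\mathbb C)\otimes N_0$. The element
$v=\sum_i\pi_0(e_{i1})\pi_1(e_{1i})$ satisfies $\pi_0(x)v=v\pi_1(x)$ and
$v-1\in L^2(N)$. Its polar part $v_0$ has the same two properties. The
projections $p_0=1-v_0v_0^*$ and $p_1=1-v_0^*v_0$ have finite trace, and $p_i$
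commutes with $\pi_i$. Their difference is a commutator of square integrable
elements, so $\Tr(zp_0)=\Tr(zp_1)$ for every central $z$. Hence there is a
partial isometry $s$ from $p_1\pi_1(e_{11})$ to $p_0\pi_0(e_{11})$. Then
$u=v_0+\sum_i\pi_0(e_{i1})s\,\pi_1(e_{1i})$ is a unitary with $u-1\in L^2(N)$
and $\pi_1=u^*\pi_0(\cdot)u$.
\end{proof}

\begin{thebibliography}{BGO}
\bibitem[AD]{AD} C. Anantharaman-Delaroche, On ergodic theorems for free group
actions on noncommutative spaces, Probab. Theory Related Fields 135 (2006).
\bibitem[Ar]{Ar} C. Arhancet, Dilations of semigroups on von Neumann algebras
and noncommutative $L^p$-spaces, J. Funct. Anal. 276 (2019), arXiv:1603.04901.
\bibitem[Bi]{Bi} P. Biane, Processes with free increments, Math. Z. 227 (1998).
\bibitem[Bo]{Bo} F. Boca, Free products of completely positive maps and spectral
sets, J. Funct. Anal. 97 (1991).
\bibitem[BGO]{BGO} L. Boccardo, T. Gallou\"et, L. Orsina, Existence and
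uniqueness of entropy solutions for nonlinear elliptic equations with measure
data, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 13 (1996).
\bibitem[CS]{CS} F. Cipriani, J.-L. Sauvageot, Derivations as square roots of
Dirichlet forms, J. Funct. Anal. 201 (2003).
\bibitem[CC]{CC} A. Connes, J. Cuntz, Quasi homomorphismes, cohomologie cyclique
et positivit\'e, Comm. Math. Phys. 114 (1988).
\bibitem[Da]{Da} Y. Dabrowski, A non-commutative Path Space approach to
stationary free Stochastic Differential Equations, arXiv:1006.4351.
\bibitem[DK]{DK} K. R. Davidson, E. T. A. Kakariadis, A proof of Boca's Theorem,
arXiv:1706.01280.
\bibitem[DL]{DL} E. B. Davies, J. M. Lindsay, Non-commutative symmetric Markov
semigroups, Math. Z. 210 (1992).
\bibitem[Di]{Di} J. Dixmier, Von Neumann algebras, North-Holland, 1981.
\bibitem[HM]{HM} U. Haagerup, M. Musat, Factorization and dilation problems for
completely positive maps on von Neumann algebras, Comm. Math. Phys. 303 (2011).
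\bibitem[JRS]{JRS} M. Junge, \'E. Ricard, D. Shlyakhtenko, Noncommutative
diffusion semigroups and free probability, preprint.
\bibitem[KM]{KM} B. K\"ummerer, H. Maassen, The essentially commutative
dilations of dynamical semigroups on $M_n$, Comm. Math. Phys. 109 (1987).
\bibitem[Le]{Le} F. Lehner, On the computation of spectra in free probability,
J. Funct. Anal. 183 (2001).
\bibitem[MR]{MR} Z.-M. Ma, M. R\"ockner, Introduction to the theory of
(non-symmetric) Dirichlet forms, Springer, 1992.
\bibitem[MuR]{MuR} M. Musat, M. R{\o}rdam, Factorizable maps and traces on the
universal free product of matrix algebras, arXiv:1903.10182.
\bibitem[Sc]{Sc} M. Sch\"urmann, White noise on bialgebras, Lecture Notes in
Math. 1544, Springer, 1993.
\bibitem[Vo]{Vo} D. Voiculescu, The coalgebra of the free difference quotient
and free probability, Int. Math. Res. Not. (2000).
\end{thebibliography}
\end{document}
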